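\documentclass{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[parfill]{parskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem \ref{thm:K}}
\newtheorem*{thmB}{Theorem \ref{thm:main}}
\newtheorem*{thmC}{Theorem \ref{thm:contractible}}
\newtheorem*{thmD}{Theorem \ref{thm:irreducible}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\hAut}{hAut}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\hocolim}{hocolim}
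\newcommand{\BDiff}{B\!\Diff}
\newcommand{\hq}{/\!\!/}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hM}{\widehat{M}}

\title{A short proof of Kontsevich's finiteness conjecture for $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boyd, Bregman and Steinebrunner proved Kontsevich's conjecture that $\BDiff_\partial(M)$ is homotopy equivalent to a finite CW complex for every compact, connected, orientable $3$-manifold $M$ with non-empty boundary. We give a shorter proof. It includes their refinement in which boundary spheres and incompressible boundary tori may be left free. A space of sphere systems is shown to be contractible by applying one covering lemma twice. Irreducible manifolds are treated one JSJ piece at a time, by drilling out a fibre in the Seifert case and by using affine structures for flat manifolds and Anosov torus bundles.
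\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $M$ be a compact smooth $3$-manifold, and give its diffeomorphism group $\Diff(M)$ the $C^\infty$ topology. For a union $F$ of boundary components, let $\Diff_F(M)$ be the subgroup that restricts to the identity on $F$. We write $\Diff_\partial(M)$ when $F=\partial M$. The classifying space $\BDiff_F(M)$ is the moduli space of $M$-bundles trivialised along $F$. A space is \emph{homotopy finite} if it is weakly equivalent to a finite CW complex. (For these classifying spaces, which have CW homotopy type, the word ``weakly'' can be dropped.) We give a new proof of the following statement, conjectured by Kontsevich \cite[Problem 3.48]{Kirby} and first proved by Boyd, Bregman and Steinebrunner \cite{BBS}.

\begin{thmA}
If $M$ is a compact, connected, orientable $3$-manifold and $\partial M\neq\emptyset$, then $\BDiff_\partial(M)$ is homotopy finite.
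\end{thmA}

No result of \cite{BBS} is used. The deep inputs are the same as there: geometrisation, the Smale conjecture and its generalisations, the theory of Haken and Seifert manifolds, and the theorem of Hatcher and McCullough for irreducible manifolds with boundary. What we shorten is the route from these inputs to the conjecture.

\subsection{Overview of the proof}

Call a pair $(M,F)$ \emph{admissible} if $M$ is a compact, connected, orientable $3$-manifold, $F$ is a non-empty union of components of $\partial M$, and every other boundary component is a sphere or an incompressible torus. We prove the theorem in the same generality as \cite[Theorem 6.2]{BBS}.

\begin{thmB}
The space $\BDiff_F(M)$ is homotopy finite for every admissible pair $(M,F)$.
\end{thmB}

Let $\hM$ be the result of filling the boundary spheres of $M$ with balls. We induct on the number of prime factors of $\hM$. For the inductive step, $\Diff_F(M)$ acts on a semi-simplicial space $X_\bullet(M)$ of chains of systems of non-parallel thickened spheres.

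\begin{thmC}
If $\partial M\neq\emptyset$ and $\hM$ is reducible, then $\|X_\bullet(M)\|$ is contractible.
\end{thmC}

The analogous result in \cite{BBS} is reached in three stages: a discretisation argument, repeated use of Quillen's Theorem A, and the removal of parallel spheres through auxiliary posets. We replace all three by one observation. Consider the \emph{discrete} poset of open subsets of $M$ that are unions of non-parallel copies of $S^2\times\R$. It indexes a cover of $X_\bullet(M)$ by contractible pieces. It also indexes such a cover of the discrete complex of disjoint spheres, in which parallel spheres are allowed. The two are therefore equivalent, and the second is contractible by the usual surgery argument.

The base of the induction reduces to the Hatcher--McCullough theorem and the following statement about the frame bundle.

\begin{thmD}
Let $P$ be an irreducible $3$-manifold whose boundary is a possibly empty union of incompressible tori. Then $\Fr(P)\hq\Diff(P)$ is homotopy finite.
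\end{thmD}

Three changes shorten its proof.
\begin{enumerate}
\item We consider one JSJ piece at a time, and apply the Hatcher--McCullough theorem to its whole complement. No strengthening of that theorem to subgroups is needed for this step, and pieces are never reglued.
\item In a Seifert piece, fixing a frame is equivalent to fixing a neighbourhood of the fibre through it. We drill out that fibre, whether it is regular or singular. This replaces the study of vertical diffeomorphisms and of fibred solid tori.
\item The manifolds $T^3$ and $T^2\times I$, the Hantzsche--Wendt manifold and the Anosov torus bundles are treated together using affine structures. No Nielsen realisation theorem is needed.
\end{enumerate}

\subsection{History and previous work}

Hatcher and McCullough \cite{HM97} proved the conjecture for irreducible $M$. Nariman \cite{Nariman} proved a homological version for connected sums of irreducible manifolds with non-spherical boundary. The general case is due to \cite{BBS}, where it is also deduced that $\BDiff(M)$ always has finite type; we do not revisit that deduction. The sequel \cite{BBS2} uses the sphere systems of \cite{BBS}, and thickened versions of them, to compare $\BDiff(M)$ with the moduli spaces of the prime factors.

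Our overall plan is that of \cite{BBS}: act on a contractible space of spheres, reduce to frame bundles of irreducible manifolds, and cut along the JSJ tori. Several individual ideas are also borrowed.
\begin{itemize}
\item The surgery in Lemma \ref{lem:surgery} goes back to Hatcher \cite{Hat95}. Its use for actual spheres rather than isotopy classes, and the induction on prime factors, follow \cite{Nariman}.
\item Replacing a space of embeddings by a poset of open sets is familiar from manifold calculus \cite{Weiss}.
\item The free action of isometries on frames, and the decomposition of the frame bundle as a pushout, are used in \cite{BBS} and credited there to Nariman.
\item Our use of open subgroups is a version of the hereditary finiteness of \cite{BBS}. Proposition \ref{prop:affine} extends their argument for $T^3$, and Lemma \ref{lem:JSJ} is a variant of their Corollary 5.21.
\item Proposition \ref{prop:base} and Lemma \ref{lem:cut} follow arguments in \cite{HM97,Nariman,BBS}.
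\end{itemize}

\subsection{Outline}

Section \ref{sec:background} collects background. Section \ref{sec:spheres} proves Theorem \ref{thm:contractible}. Sections \ref{sec:Lie} and \ref{sec:JSJ} prove Theorem \ref{thm:irreducible}, and Section \ref{sec:main} carries out the induction.

\section{Background on homotopy theory and $3$-manifolds}\label{sec:background}

\subsection{Conventions}

All $3$-manifolds are smooth and orientable. They are compact and connected unless they are described as unions or as open subsets. An \emph{equivalence} is a weak homotopy equivalence, and \emph{contractible} means weakly contractible. For $A\subseteq M$, the groups $\Diff(M,A)$ and $\Diff_A(M)$ preserve $A$ setwise and pointwise respectively. An open subgroup of a diffeomorphism group is a union of path components.

We use the theorems of Palais and Cerf without further comment \cite{Palais,Cerf}; see also \cite[\S2]{CMRW}. The actions of diffeomorphism groups on spaces of embeddings and of submanifolds have open orbits and local sections. Likewise, restriction to an invariant submanifold has open image and local sections. Spaces of collars are contractible. Hence, for $A$ of codimension zero, $\Diff_A(M)$ is equivalent to the group of diffeomorphisms of $\overline{M\setminus A}$ that fix its frontier.

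\subsection{Homotopy orbits and finiteness}

Homotopy finite spaces are closed under finite disjoint unions and homotopy pushouts. By induction over the cells of the base, a fibration with homotopy finite base and fibres has homotopy finite total space. In particular, if $BG$ is homotopy finite, so is the classifying space of any open subgroup of finite index.

For a $G$-space $Z$, put $Z\hq G=(Z\times EG)/G$. This construction preserves equivalences in both variables, homotopy pushouts, and realisations of semi-simplicial spaces. We also use the following standard properties.
\begin{enumerate}
\item[(O1)] An equivariant map $Z\to W$ and the induced map $Z\hq G\to W\hq G$ have the same homotopy fibres.
\item[(O2)] Suppose in addition that $W$ is a disjoint union of open orbits $Gw_i$, and that the maps $G\to Gw_i$ have local sections. Then $Z\hq G\simeq\coprod_i Z_{w_i}\hq G_{w_i}$, where $Z_{w_i}$ is the fibre and $G_{w_i}$ the stabiliser.
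\item[(O3)] Suppose $G$ acts on $Z$ through a surjection $G\to H$ that has local sections and kernel $K$. Then $Z\hq G\to Z\hq H$ has homotopy fibre $BK$.
\end{enumerate}

\subsection{A covering lemma}

\begin{lem}\label{lem:cover}
Let $Y_\bullet$ be a semi-simplicial space and $\cO$ a poset. For each $O\in\cO$ let $Y_\bullet(O)\subseteq Y_\bullet$ be a semi-simplicial subspace, open in every degree, with $Y_\bullet(O)\subseteq Y_\bullet(O')$ whenever $O\le O'$. Assume that
\begin{enumerate}
\item each $\|Y_\bullet(O)\|$ is contractible, and
\item for each $y\in Y_p$, the poset $\{O : y\in Y_p(O)\}$ is non-empty and directed downwards.
\end{enumerate}
Then $\|Y_\bullet\|$ is equivalent to the realisation $|\cO|$ of the nerve of $\cO$.
\end{lem}

\begin{proof}
We use the higher Seifert--van Kampen theorem \cite[Theorem A.3.1]{Lurie}; compare \cite{DI}. It says that a space is the homotopy colimit of a diagram of open subsets if, for every point, the indices whose subset contains that point form a contractible category. By (2), the map $\hocolim_O Y_p(O)\to Y_p$ is therefore an equivalence for each $p$. Realisation preserves levelwise equivalences \cite[Theorem 2.2]{ERW} and commutes with homotopy colimits. Using (1), we get
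\[
\|Y_\bullet\|\simeq\hocolim_{O\in\cO}\|Y_\bullet(O)\|\simeq|\cO|.\qedhere
\]
\end{proof}

\subsection{$3$-manifolds}

We refer to \cite{Hempel} for the prime decomposition and for Kneser's bound on the number of disjoint non-parallel spheres. The following three results are also needed. Others are stated where they are used.

\begin{thm}[Smale conjecture \cite{Hat83}]\label{thm:Smale}
The group $\Diff_\partial(D^3)$ is contractible, and $\Or(3)\to\Diff(D^3)$ is an equivalence.
\end{thm}

\begin{thm}[{\cite[Main Theorem]{HM97}}]\label{thm:HM}
Suppose $M$ is irreducible, and $F\ne\emptyset$ is a union of boundary components containing every compressible one. Then $\BDiff_F(M)$ is homotopy finite.
\end{thm}

\begin{thm}[{\cite[Lemma 2.1 and Proposition 2.2]{HM90}}]\label{thm:orbits}
Suppose $M$ has no boundary spheres, and fix $k$. Up to orientation-preserving diffeomorphisms that fix $\partial M$ pointwise, there are finitely many collections of $k$ disjoint spheres in $M$ none of which bounds a ball.
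\end{thm}

The last result rests on a lemma of Scharlemann. The reference considers non-parallel spheres; adding parallel copies gives only finitely many further possibilities for each $k$.

\section{Systems of thickened spheres}\label{sec:spheres}

Throughout this section $\partial M\neq\emptyset$ and $\hM$ is reducible.

\begin{defn}
A sphere in $\mathring M$ is \emph{reducing} if it bounds no ball in $\hM$. Two disjoint spheres are \emph{parallel} if they cobound a copy of $S^2\times I$ in $M$. A \emph{system} is a non-empty compact submanifold $U\subset\mathring M$ whose components are copies of $S^2\times I$ with reducing, pairwise non-parallel cores.

Let $X_0(M)$ be the space of systems, topologised as a space of submanifolds. Let $X_p(M)\subset X_0(M)^{p+1}$ be the space of chains $U_0\subsetneq\dots\subsetneq U_p$ in which each $U_i$ is a union of components of $U_{i+1}$. Omitting terms makes $X_\bullet(M)$ a semi-simplicial space.
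\end{defn}

\begin{thm}\label{thm:contractible}
If $\partial M\neq\emptyset$ and $\hM$ is reducible, then $\|X_\bullet(M)\|$ is contractible.
\end{thm}

\subsection{The discrete complex}

Let $\cK$ be the simplicial complex whose vertices are the reducing spheres and whose simplices are the finite sets of disjoint ones. The spheres are not taken up to isotopy, and they may be parallel.

\begin{lem}\label{lem:surgery}
The complex $\cK$ is contractible.
\end{lem}

\begin{proof}
It is non-empty, since a sphere in $\hM$ can be isotoped off the added balls. Let $f\colon L\to\cK$ be a simplicial map from a finite complex. Choose a reducing sphere $S$ transverse to $f(v)$ for every vertex $v$. We show that $f$ is null-homotopic by induction on the number of circles in $S\cap f(v)$, summed over $v$. If this number is zero, then $f$ lands in the star of $S$.

Otherwise, among all discs in $S$ bounded by these circles, choose $D$ minimal under inclusion, say with $\partial D\subset f(w)$. By minimality, $D$ meets $f(w)$ only in $\partial D$, and $D$ misses every $f(v)$ that is disjoint from $f(w)$. Surger $f(w)$ along $D$, and push the two resulting spheres to the side of $f(w)$ on which $D$ lies. They are then disjoint from $f(w)$ and from every $f(v)$ disjoint from $f(w)$. Each meets $S$ transversely, in fewer circles than $f(w)$ does.

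If both spheres bounded balls in $\hM$, so would $f(w)$. Hence one of them, $S'$, is reducing. Redefining $f(w)$ to be $S'$ gives a simplicial map that is contiguous to $f$ and has fewer circles.
\end{proof}

\subsection{Shells}

A \emph{shell} is an open subset of $\mathring M$ that is diffeomorphic to $S^2\times\R$ and has reducing core. By Alexander's theorem, a reducing sphere in a shell is isotopic in it to the core, and two disjoint such spheres cobound an $S^2\times I$ inside the shell. Let $\cO$ be the set of non-empty finite unions of disjoint shells with pairwise non-parallel cores, ordered by inclusion. If $O\in\cO$, then
\begin{equation}\label{eq:parallel}
\text{disjoint reducing spheres in $O$ are parallel if and only if they lie in the same shell.}
\end{equation}

\begin{lem}\label{lem:shell}
The space of systems contained in a given shell is contractible.
\end{lem}

\begin{proof}
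Identify the shell with $\R^3\setminus 0$. A reducing sphere in it is the boundary of a ball with $0$ in its interior. The space of such balls is $\Emb((D^3,0),(\R^3,0))/\Diff(D^3,0)$. Both terms are equivalent to $\Or(3)$, the second by Theorem \ref{thm:Smale}, so this space is contractible.

By \eqref{eq:parallel}, a system in the shell is connected, so it is the region between two nested balls. Recording the outer ball is a fibre bundle whose base and fibre are both copies of the contractible space just considered.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:contractible}]
We apply Lemma \ref{lem:cover} twice, with the same poset $\cO$.

First take $Y_\bullet=X_\bullet(M)$, and let $Y_p(O)$ consist of the chains with $U_p\subset O$. By \eqref{eq:parallel}, such a chain amounts to a chain $I_0\subsetneq\dots\subsetneq I_p$ of non-empty subsets of $\pi_0O$, together with a system in each shell belonging to $I_p$. By Lemma \ref{lem:shell}, forgetting these systems is an equivalence in each degree. So $\|Y_\bullet(O)\|$ is equivalent to the barycentric subdivision of the simplex with vertex set $\pi_0O$, which gives condition (1). Condition (2) holds because every system has arbitrarily small neighbourhoods belonging to $\cO$. Thus $\|X_\bullet(M)\|\simeq|\cO|$.

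Next let $Y_\bullet$ be the barycentric subdivision of $\cK$, regarded as a discrete semi-simplicial space. Let $Y_\bullet(O)$ be the subdivision of the full subcomplex on the spheres contained in $O$. Finitely many spheres in $O$ are all disjoint from a core sphere near an end of one shell. This sphere is a cone point for them, which gives condition (1).

For condition (2), let $\sigma$ be a simplex of $\cK$. Let $\sigma^+$ be the union of its spheres and of all copies of $S^2\times I$ cobounded by two of them. These cylinders cannot close up in a cycle, as $M$ is connected and not closed. So each component of $\sigma^+$ is a sphere or a cylinder, and spheres of $\sigma$ in different components are not parallel. It follows that $\sigma^+$ has arbitrarily small neighbourhoods belonging to $\cO$.

It remains to see that every $O\in\cO$ containing $\sigma$ contains $\sigma^+$. Suppose two spheres of $\sigma$ cobound a cylinder. By \eqref{eq:parallel} they lie in one shell of $O$, and so cobound a cylinder in that shell. The two cylinders coincide, since otherwise their union would be a closed component of $M$. This proves (2), and so $|\cO|\simeq|\cK|$, which is contractible by Lemma \ref{lem:surgery}.
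\end{proof}

\section{Homotopy finiteness via Lie groups of diffeomorphisms}\label{sec:Lie}

Write $\Fr(N)$ for the bundle of all linear frames of $N$. This section and the next prove the following.

\begin{thm}\label{thm:irreducible}
Let $P$ be an irreducible $3$-manifold whose boundary is a possibly empty union of incompressible tori. Then $\Fr(P)\hq\Diff(P)$ is homotopy finite.
\end{thm}

Not every diffeomorphism of a JSJ piece $N$ extends to $P$, so we study $\Fr(N)\hq H$ for open subgroups $H\le\Diff(N)$. We begin with the cases in which $H$ can be replaced by a Lie group.

\subsection{Compact groups}

Call $N$ \emph{hyperbolic} if its interior has a complete hyperbolic metric of finite volume.

\begin{thm}[Generalised Smale conjecture]\label{thm:genSmale}
Let $N$ be hyperbolic, or Seifert fibred, irreducible and non-Haken. Then a compact Lie group $K$ acts smoothly and effectively on $N$ in such a way that $K\to\Diff(N)$ is an equivalence.
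\end{thm}

Here $K$ is the isometry group of the geometric structure. The closed hyperbolic case is \cite{Gabai}, the spherical case is \cite{Hat83,BK1,BK2}, and the other non-Haken Seifert cases are \cite{MS,BK3}. The cusped case follows from Mostow--Prasad rigidity and \cite{Wal68,Hat76,Ivanov}; see \cite[\S3]{HM97}.

\begin{prop}\label{prop:compact}
For $N$ as in Theorem \ref{thm:genSmale} and any open subgroup $H\le\Diff(N)$, the space $\Fr(N)\hq H$ is homotopy finite.
\end{prop}

\begin{proof}
The group $K\cap H$ is compact and equivalent to $H$. It acts freely on the orthonormal frames of an invariant metric. The quotient is a compact manifold equivalent to $\Fr(N)\hq H$.
\end{proof}

\subsection{Affine groups}

An \emph{Anosov bundle} is a torus bundle over the circle whose monodromy $\Theta\in\mathrm{SL}_2(\Z)$ has $|\operatorname{tr}\Theta|>2$. Anosov bundles and closed flat $3$-manifolds are Haken.

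\begin{thm}[{\cite{Wal68,Hat76,Ivanov,Hat83}}]\label{thm:Haken}
If $N$ is closed and Haken, then the inclusion of $\Diff(N)$ in the monoid $\hAut(N)$ of homotopy self-equivalences is an equivalence. The affine action of $(T^2\rtimes\GL_2(\Z))\times\{\pm1\}$ on $T^2\times[-1,1]$ gives an equivalence to $\Diff(T^2\times[-1,1])$.
\end{thm}

\begin{prop}\label{prop:affine}
The space $\Fr(N)\hq H$ is homotopy finite in the following cases:
\begin{enumerate}
\item $N=T^2\times I$, and $H\le\Diff(N)$ is open with $\pi_0H$ finitely generated;
\item $N$ is a closed flat manifold or an Anosov bundle, and $H=\Diff(N)$.
\end{enumerate}
\end{prop}

\begin{proof}
We will write $N=\widetilde N/\pi$, where $\widetilde N$ is $\R^2\times[-1,1]$ or $\R^3$ and $\pi$ acts by affine maps. We will then find a closed group $\cA$ of affine maps of $\widetilde N$, containing $\pi$ as a normal subgroup, such that
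\begin{itemize}
\item $\cA/\pi\to H$ is an equivalence, and
\item the group $\Lambda$ of linear parts of $\cA$ is discrete, and is either $\GL_3(\Z)$ or finitely generated and virtually free.
\end{itemize}
Finite groups count as virtually free.

Suppose this is done. As $\Fr(\widetilde N)=\widetilde N\times\GL_3(\R)$, we have
\[
\Fr(N)\hq H\simeq\Fr(\widetilde N)\hq\cA\simeq\GL_3(\R)\hq\cA .
\]
By (O3), this fibres over $\GL_3(\R)\hq\Lambda$. The fibre is the classifying space of a closed subgroup of $\R^3$, so it is equivalent to a torus. The group $\Lambda$ acts on a contractible complex $E$ with finite stabilisers and finitely many orbits of cells: take Soul\'e's complex \cite{Soule} for $\GL_3(\Z)$, and a tree \cite{KPS} otherwise. Hence $\GL_3(\R)\hq\Lambda\simeq(E\times\GL_3(\R))\hq\Lambda$ is built by finitely many homotopy pushouts from quotients of $\GL_3(\R)$ by finite subgroups. Each such quotient is equivalent to a free quotient of $\Or(3)$, which is a closed manifold. So the base is homotopy finite, as required.

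We now construct $\cA$. In case (1), Theorem \ref{thm:Haken} lets us take $\cA=\R^2\rtimes\pi_0H$, where $\pi_0H\le\GL_2(\Z)\times\{\pm1\}$ is virtually free.

In case (2), it is enough that conjugation gives a surjection $\cA\to\Aut(\pi)$ whose kernel is a vector space. Indeed, $\cA/\pi$ then has component group $\Out(\pi)$, and its identity component is that vector space modulo the centre of $\pi$. As $N$ is aspherical, $\cA/\pi\to\hAut(N)$ is then an equivalence, and Theorem \ref{thm:Haken} applies.

For flat $N$, let $\cA$ be the normaliser of $\pi$ in the affine group, as in \cite{CV}. It surjects onto $\Aut(\pi)$ by Bieberbach's theorem. The kernel consists of the translations fixed by the holonomy group $\Phi$. The group $\Lambda$ preserves the translation lattice of $\pi$ and normalises $\Phi$. If $\Phi$ is trivial, then $\Lambda=\GL_3(\Z)$. If $|\Phi|=2$, then $N$ is the torus bundle with monodromy $-\id$, and $\Lambda=\GL_2(\Z)\times\{\pm1\}$. Otherwise $\Phi$ is a rotation group $\Z/3$, $\Z/4$, $\Z/6$ or $(\Z/2)^2$, and its normaliser in $\GL_3(\Z)$ is finite.

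For an Anosov bundle, $\pi$ acts on $\R^2\times\R$ and is generated by the translations $\Z^2$ and by $t(v,s)=(\Theta v,s+1)$. Let $\cA$ consist of the maps
\[
(v,s)\longmapsto(Bv+u,\ \epsilon s+c),
\]
where $B\in\GL_2(\Z)$ and $\epsilon=\pm1$ satisfy $B\Theta B^{-1}=\Theta^\epsilon$, and where $(1-\Theta)u\in\Z^2$ and $c\in\R$. Conjugation by this map acts as $B$ on $\Z^2$ and sends $t$ to $wt^\epsilon$, with $w=(1-\Theta^\epsilon)u$. Every automorphism of $\pi$ has this form for some $B$, $\epsilon$ and $w\in\Z^2$, because $\Z^2$ is the preimage of the torsion in $H_1(N)$ and so is characteristic. Since $1-\Theta^\epsilon$ is invertible over $\R$, the automorphism determines $u$, and it leaves $c$ free. So $\cA\to\Aut(\pi)$ is onto with kernel $\R$. Finally, $\Lambda$ is isomorphic to the normaliser of $\langle\Theta\rangle$ in the virtually free group $\GL_2(\Z)$, which is virtually cyclic.
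\end{proof}

\section{Seifert fibrings and the JSJ decomposition}\label{sec:JSJ}

\subsection{Drilling out a fibre}

For a Seifert fibred manifold $N$, a superscript $f$ denotes the subgroup of diffeomorphisms that take fibres to fibres. We use two known results.

\begin{thm}\label{thm:fibrings}
Let $N$ be Haken and Seifert fibred, and not a solid torus. Then $\Diff^f(N)\to\Diff(N)$ is an equivalence onto a union of components. It reaches all components unless $N$ is $T^2\times I$ or a closed flat manifold.
\end{thm}

The first assertion is \cite[Theorem 3.14]{HKMR}. The second follows from the uniqueness of fibrings up to isotopy; see \cite[Theorem 10.1]{Wal67} and \cite[Theorem VI.18]{Jaco}. The only further exception to uniqueness is the twisted $I$-bundle over the Klein bottle. Its two fibrings have different base orbifolds, so no diffeomorphism exchanges them.

Now let $R\ne\emptyset$ be a union of boundary components of $N$. Consider the diffeomorphisms of the base surface that fix the image of $R$ pointwise and permute the cone points preserving their Seifert invariants. Let $\Mod_R$ be their group of isotopy classes.

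\begin{thm}[{\cite[Lemmas 1.2, 2.2 and 2.3]{HM97}}]\label{thm:HMSeifert}
Let $N$ be Seifert fibred and not a solid torus, and let $R$ be as above. Then $B\!\Mod_R$ is homotopy finite, the components of $\Diff^f_R(N)$ are contractible, and projection to the base gives an exact sequence
\[
1\longrightarrow\Z^n\longrightarrow\pi_0\Diff^f_R(N)\longrightarrow\Mod_R\longrightarrow1
\]
for some $n$.
\end{thm}

The reference states this for $\Diff_R(N)$, and identifies $\pi_0\Diff_R(N)$ with $\pi_0\Diff^f_R(N)$ in the proof of its Lemma 2.2. The higher homotopy groups agree too. To see this, compare the restriction fibrations $\Diff^f(N,R)\to\Diff^f(R)$ and $\Diff(N,R)\to\Diff(R)$. Their total spaces have equivalent identity components by Theorem \ref{thm:fibrings}, and the identity components of both bases retract to the translations.

\begin{prop}\label{prop:Seifert}
Let $N$ be Haken and Seifert fibred, and not a solid torus, $T^2\times I$ or a closed flat manifold. If $H\le\Diff(N)$ is an open subgroup containing $\Diff_\partial(N)$, then $\Fr(N)\hq H$ is homotopy finite.
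\end{prop}

\begin{proof}
By Theorem \ref{thm:fibrings} we may replace $H$ by $J=H\cap\Diff^f(N)$. We may also replace $\Fr(N)$ by $\Fr(\mathring N)$. The group $J$ contains the flow of every compactly supported vector field on $\mathring N$ that preserves the fibring.

\emph{Step 1: reduction to one point.}
Let $Y$ be the union of the singular fibres. Blow up $\mathring N$ along $Y$, replacing $Y$ by its circle bundle of normal rays. This is $J$-equivariant, and exhibits $\Fr(\mathring N)\hq J$ as a homotopy pushout of $\Fr(N)|_Y\hq J$ and $\Fr(\mathring N\setminus Y)\hq J$ along a circle bundle over the former. So it suffices to treat these two spaces.

The flows just mentioned act transitively, with local sections, on $\mathring N\setminus Y$ and on each component of $Y$. By (O2), it suffices to show that $\Fr_x\hq J_x$ is homotopy finite for each $x\in\mathring N$. Here $\Fr_x\cong\GL_3(\R)$ is the space of frames at $x$.

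\emph{Step 2: reduction to one frame.}
The fibre through $x$ has a neighbourhood
\[
V=(\R\times D^2)/\langle\tau\rangle,\qquad \tau(s,z)=(s+1,\zeta z),
\]
where $\zeta$ is a rotation of finite order, the fibres are the images of the lines $\R\times\{z\}$, and $x=(0,0)$. Near the axis, any $h\in J_x$ lifts to a map
\begin{equation}\label{eq:lift}
(s,z)\longmapsto(\varphi(s,z),\psi(z))
\end{equation}
that fixes the origin and conjugates $\tau$ to $\tau^{\pm1}$. So the derivative of $h$ at $x$ lies in
\[
L'=\left\{\begin{pmatrix}a&b\\0&D\end{pmatrix}\in\GL_3(\R)\ :\ D\zeta D^{-1}=\zeta^{\pm1}\right\}.
\]
The Lie algebra of $L'$ is spanned by the linear vector fields $(\alpha s+\beta\cdot z)\,\partial_s$ and $(Ez)\cdot\partial_z$, where $E$ commutes with $\zeta$. Cut off the first kind near $x$, and the second by a function of $|z|$. The resulting fields on $N$ preserve the fibring and vanish at $x$. Hence the image $L$ of $J_x$ is open in $L'$, and $J_x\to L$ has local sections.

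The group $L$ deformation retracts to $L\cap\Or(3)$. So $\Fr_x\hq L$ is equivalent to the closed manifold $\Or(3)/(L\cap\Or(3))$. By (O3), it remains to show that $BJ^1_x$ is homotopy finite, where $J^1_x$ is the kernel of $J_x\to L$.

\emph{Step 3: from the frame to the fibre.}
Let $J_V\le J^1_x$ be the subgroup fixing $V$ pointwise. We claim that this inclusion is an equivalence. For $h\in J^1_x$, the lift \eqref{eq:lift} commutes with $\tau$ and satisfies $\partial_s\varphi>0$ and $\psi(z)=z+O(|z|^2)$. Choose a smooth $\chi\colon[0,\infty)\to[0,1]$ that equals $1$ near $0$ and is supported in $[0,1)$. In the coordinates $(s,z)$, put
\[
h_t=h+t\,\chi(|z|/\varepsilon)\,(\id-h),\qquad 0\le t\le1 .
\]
This again has the form \eqref{eq:lift} and commutes with $\tau$. Its first coordinate is, for each $z$, a convex combination of increasing diffeomorphisms of $\R$. Its second coordinate is $C^1$-close to the identity on $|z|\le\varepsilon$ when $\varepsilon$ is small, and agrees with $\psi$ near $|z|=\varepsilon$. So $h_t$, extended by $h$, is a path in $J^1_x$.

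One $\varepsilon$ works for any compact family of $h$. The path is constant if $h\in J_V$, and it ends in $J_{V'}$ for a thinner fibred solid torus $V'\subset V$. Since $J_V\to J_{V'}$ is an equivalence by uniqueness of fibred collars, the claim follows.

\emph{Step 4: the complement of the fibre.}
Let $N'=N\setminus\mathring V$ and $R=\partial V$. As $N$ is Haken, $N'$ is not a solid torus. The group $J_V$ is equivalent to an open subgroup of $\Diff^f_R(N')$ that contains $\Diff^f_\partial(N')$. By Theorem \ref{thm:HMSeifert}, its components are contractible, and $\pi_0J_V$ is an extension of a subgroup $Q\le\Mod_R$ by a subgroup of $\Z^n$.

Applying the same theorem with $\partial N'$ in place of $R$ shows that $Q$ contains the image of $\Mod_{\partial N'}$. This image consists of the classes that preserve each boundary circle and its orientation, so it has finite index. Thus $BJ_V$ fibres over a finite cover of $B\!\Mod_R$ with fibre a torus, and is homotopy finite.
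\end{proof}

\subsection{Isolating a JSJ piece}

Let $P$ be as in Theorem \ref{thm:irreducible}. By the JSJ theorem and geometrisation \cite[\S\S1.6--1.7]{AFW}, there is a minimal union $T\subset\mathring P$ of disjoint incompressible tori that cuts $P$ into Seifert fibred and hyperbolic pieces. It is unique up to isotopy, and no two of its components are isotopic.

In this subsection we assume that $T\neq\emptyset$ and that $P$ is not a torus bundle over the circle. Then no piece is $T^2\times I$ or a solid torus. Let $U$ be a closed tubular neighbourhood of $T$, and let $W=\overline{P\setminus U}$. We call the components of $U$ and of $W$ \emph{blocks}. Put $G=\Diff(P,U)$, and let $G_N\le G$ be the stabiliser of a block $N$.

\begin{thm}[{\cite{Hat76,Ivanov}; see \cite[Theorem 1(a)]{Hat99}}]\label{thm:tori}
Let $S$ be an incompressible torus, possibly boundary parallel, in the interior of an irreducible $3$-manifold. Unless $S$ is a fibre of a fibration of that manifold over the circle, the space of submanifolds isotopic to $S$ is contractible.
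\end{thm}

\begin{lem}\label{lem:JSJ}
The inclusion $G\to\Diff(P)$ is an equivalence, and so is $G_N\to\Diff(P,N)$ for each block $N$.
\end{lem}

\begin{proof}
Let $S_1,\dots,S_k$ be distinct components of $\partial U$. We first show that the space of ordered tuples of disjoint tori isotopic to $(S_1,\dots,S_k)$ is contractible. For $k=1$ this is Theorem \ref{thm:tori}. For $k>1$, forgetting the last torus is a fibre bundle over a base that is contractible by induction. Its fibre is therefore connected, and is the space of tori isotopic to $S_k$ in a component of $P$ cut along $S_1,\dots,S_{k-1}$. That component is irreducible and has boundary, so Theorem \ref{thm:tori} applies again.

The case $k=1$ shows that no isotopy reverses the coorientation of a component of $T$, since a contractible space has no connected double cover. Hence the components of $\partial U$, cooriented out of $U$, are pairwise non-isotopic as cooriented surfaces.

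Let $A$ be $U$ or a block, and let $\cS_A$ be the space of cooriented surfaces isotopic to the outward cooriented frontier of $A$. By the previous paragraph, an ordering of the components of this frontier determines an ordering for every point of $\cS_A$. So $\cS_A$ is one of the spaces of tuples above, and is contractible. The open subgroup $\Gamma_A\le\Diff(P)$ that preserves $\cS_A$ acts transitively on it, with stabiliser $\Diff(P,A)$. Therefore $\Diff(P,A)\to\Gamma_A$ is an equivalence.

Uniqueness of $T$ gives $\Gamma_U=\Diff(P)$, which proves the first claim. For a block $N$ we have $G_N=G\cap\Gamma_N$, again because the cooriented components of $\partial U$ are pairwise non-isotopic. By the first claim, $G_N\to\Gamma_N$ is an equivalence. So is $\Diff(P,N)\to\Gamma_N$, and the second claim follows.
\end{proof}

\begin{lem}\label{lem:block}
For each block $N$, the space $\Fr(N)\hq G_N$ is homotopy finite.
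\end{lem}

\begin{proof}
By Lemma \ref{lem:JSJ} we may replace $G_N$ by $\Diff(P,N)$. Restriction maps this group onto an open subgroup $H\le\Diff(N)$ containing $\Diff_\partial(N)$, with kernel $\Diff_N(P)$. The kernel is equivalent to the product of the groups $\Diff_{C\cap N}(C)$ over the components $C$ of $\overline{P\setminus N}$. Each $C$ is irreducible with incompressible boundary, and $C\cap N\neq\emptyset$. So $\BDiff_N(P)$ is homotopy finite by Theorem \ref{thm:HM}. By (O3), it remains to treat $\Fr(N)\hq H$.

If $N\subseteq W$, apply Proposition \ref{prop:compact} or Proposition \ref{prop:Seifert}. If $N\subseteq U$, then $N\cong T^2\times I$, and by Proposition \ref{prop:affine} it suffices to show that $\pi_0H$ is finitely generated. This group is the image of $G_N$ in $\GL_2(\Z)\times\{\pm1\}$. A subgroup of index at most two in $G_N$ preserves a boundary torus $S$ of $N$, and hence the block $N'\subseteq W$ on the other side of $S$. If $N'$ is hyperbolic, this subgroup acts on $H_1(S)$ through a finite group, by Theorem \ref{thm:genSmale}. If $N'$ is Seifert fibred, it preserves the class of the fibre up to sign, by Theorem \ref{thm:fibrings}. In both cases $\pi_0H$ is virtually cyclic.
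\end{proof}

\subsection{Proof of Theorem \ref{thm:irreducible}}

Suppose first that $T=\emptyset$ or that $P$ is a torus bundle. Then $P$ is hyperbolic, Seifert fibred or an Anosov bundle. Proposition \ref{prop:compact} covers the hyperbolic and non-Haken cases. Proposition \ref{prop:affine} covers Anosov bundles, closed flat manifolds and $T^2\times I$. Proposition \ref{prop:Seifert} covers the remaining Seifert manifolds.

Otherwise, Lemma \ref{lem:JSJ} shows that $\Fr(P)\hq\Diff(P)$ is equivalent to $\Fr(P)\hq G$, which is the homotopy pushout of
\[
\Fr(U)\hq G\longleftarrow\Fr(P)|_{\partial U}\hq G\longrightarrow\Fr(W)\hq G .
\]
By (O2), the outer terms are finite disjoint unions of spaces $\Fr(N)\hq G_N$, so they are homotopy finite by Lemma \ref{lem:block}. The homotopy fibres of $\partial U\to U$ are equivalent to two points. By (O1) the same is true of the left-hand map, so the middle term is homotopy finite as well. \qed

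\section{Proof of Kontsevich's conjecture}\label{sec:main}

We can now prove the two main statements. The first is the case $F=\partial M$ of the second.

\begin{thm}\label{thm:K}
If $M$ is a compact, connected, orientable $3$-manifold and $\partial M\neq\emptyset$, then $\BDiff_\partial(M)$ is homotopy finite.
\end{thm}

\begin{thm}\label{thm:main}
The space $\BDiff_F(M)$ is homotopy finite for every admissible pair $(M,F)$.
\end{thm}

\subsection{Punctured irreducible manifolds}

\begin{prop}\label{prop:base}
Theorem \ref{thm:main} holds when $\hM$ is irreducible.
\end{prop}

\begin{proof}
If $F$ has a non-spherical component, let $M_0=\hM$ and $F_0=F\cap\partial\hM$. Then $\BDiff_{F_0}(M_0)$ is homotopy finite by Theorem \ref{thm:HM}.

Otherwise $\partial\hM$ consists of incompressible tori. Let $F_0$ be one sphere of $F$, and obtain $M_0$ from $M$ by filling all other boundary spheres. By (O2), $\BDiff_{F_0}(M_0)$ is equivalent to a component of
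\[
\Emb(D^3,\operatorname{int}\hM)\hq\Diff(\hM)\simeq\Fr(\hM)\hq\Diff(\hM).
\]
It is therefore homotopy finite by Theorem \ref{thm:irreducible}.

We recover $M$ from $M_0$ by removing balls. Removing one ball $D$ and fixing its boundary gives a fibre sequence
\[
\Emb^+(D,\mathring M_0)\longrightarrow\BDiff_{F_0\cup\partial D}(M_0\setminus\mathring D)\longrightarrow\BDiff_{F_0}(M_0).
\]
The fibre is equivalent to the oriented frame bundle of $M_0$, so it is homotopy finite. Repeating this, we find that $\BDiff_F(M_1)$ is homotopy finite, where $M_1=M\cup B$ and $B$ is the union of the $k$ balls that fill the spheres outside $F$.

By Theorem \ref{thm:Smale}, restriction $\Diff_F(M_1,B)\to\Diff_F(M)$ is an equivalence. The homotopy fibre of $\BDiff_F(M_1,B)\to\BDiff_F(M_1)$ is the space of unions of $k$ disjoint balls in $\mathring M_1$. By the same theorem, this is equivalent to the space of unordered configurations of $k$ points. That space is the complement of a subcomplex in a triangulation of the $k$th symmetric power of $M_1$, so it is homotopy finite.
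\end{proof}

\subsection{Orbits and stabilisers of systems}

\begin{lem}\label{lem:finiteorbits}
Under the assumptions of Section \ref{sec:spheres}, the group $\Diff_\partial(M)$ has finitely many orbits on $X_0(M)$.
\end{lem}

\begin{proof}
A system is determined up to isotopy by its cores, and their number is bounded by Kneser's theorem. By Theorem \ref{thm:orbits}, the cores form one of finitely many collections in $\hM$, up to orientation-preserving diffeomorphisms fixing $\partial\hM$. To determine the orbit in $M$, we must also specify an orientation-preserving embedding of the added balls in the complement of this collection. Up to isotopy, such an embedding is determined by the component that contains each ball. This leaves finitely many choices.
\end{proof}

\begin{lem}\label{lem:cut}
Let $(M,F)$ be admissible. Let $S\subset\mathring M$ be a finite union of disjoint spheres, each of which has different components of $M\setminus S$ on its two sides. Suppose that, for the closure $N$ of each component of $M\setminus S$, Theorem \ref{thm:main} holds for all admissible pairs $(N,F')$. Then $\BDiff_F(M,S)$ is homotopy finite.
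\end{lem}

\begin{proof}
We induct on the number of spheres, the case $S=\emptyset$ being the hypothesis. Choose a piece $N$ that meets $F$. It is preserved by $\Diff_F(M,S)$, and $(N,F\cap N)$ is admissible. Consider the restriction
\[
\Diff_F(M,S)\longrightarrow\Diff_{F\cap N}(N).
\]
Its image is open. An element of the target preserves orientation, and $\Diff^+(S^2)$ is connected. So an element that preserves each sphere of $S\cap N$ is isotopic to one that is the identity near these spheres, and hence lies in the image. The image thus has finite index, and its classifying space is homotopy finite.

The kernel is equivalent to the product of the groups $\Diff_{F_C}(C,S\cap\mathring C)$. Here $C$ runs over the components of $\overline{M\setminus N}$, and $F_C=C\cap(F\cup N)$. Each $(C,F_C)$ is admissible and contains fewer of the spheres in its interior. By induction the kernel has homotopy finite classifying space, and (O3) finishes the proof.
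\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We induct on the number of prime factors of $\hM$. By Proposition \ref{prop:base} we may assume that $\hM$ is reducible. Put $G=\Diff_F(M)$. Theorem \ref{thm:contractible} gives
\[
BG\simeq\|X_\bullet(M)\|\hq G\simeq\|X_\bullet(M)\hq G\| .
\]
By Lemma \ref{lem:finiteorbits}, $X_p(M)$ is empty for large $p$. The right-hand side is therefore built from the spaces $X_p(M)\hq G$ by finitely many homotopy pushouts. Sending a chain to its last term has finite fibres, so by (O1) each $X_p(M)\hq G$ is a finite cover of a union of components of $X_0(M)\hq G$. By (O2) and Lemma \ref{lem:finiteorbits}, this last space is a finite disjoint union of spaces $\BDiff_F(M,U)$, with $U$ a system. It remains to show that each of these is homotopy finite.

Every sphere of $\partial U$ has $U$ on one side and $M\setminus U$ on the other, and $F$ lies outside $U$. It follows that $\Diff_F(M,U)=\Diff_F(M,\partial U)$, and we check the hypothesis of Lemma \ref{lem:cut} for $S=\partial U$. The components of $U$ are covered by Proposition \ref{prop:base}.

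Now let $N_1,\dots,N_r$ be the components of $\overline{M\setminus U}$. Then $\hM$ is the connected sum of the $\widehat N_i$ and of $b$ copies of $S^1\times S^2$, where $b$ is the first Betti number of the dual graph of $U$. If some $\widehat N_i$ had as many prime factors as $\hM$, this graph would be a tree and every other $\widehat N_j$ would be $S^3$. The cores of $U$ would then bound balls in $\hM$, which they do not. So every $\widehat N_i$ has fewer prime factors, and the inductive hypothesis applies to it. Lemma \ref{lem:cut} now shows that $\BDiff_F(M,U)$ is homotopy finite.
\end{proof}

\end{document}
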